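\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\G}{\Gamma}
\newcommand{\Vo}{V_{\mathrm{odd}}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The optimal error term in Weyl's law for quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact metric graph of length $L$, the square root of the $n$th
Laplacian eigenvalue satisfies $k_nL=\pi n+O(1)$. We optimize the error
term over edge lengths and over topologies. Its known upper and lower
bounds contain a term $\pi/2$ for each cycle. We show that, apart from one
cycle in each pendant part of the graph, the optimal constant is
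$2\arcsin\frac13$. In particular, P\'olya's inequality fails for doubly
connected graphs, but by at most $\arcsin\frac13$ for each vertex of odd
degree. We also find the exact minimum and maximum of all high eigenvalues
among bridgeless graphs with a given large Betti number.
\end{abstract}

\maketitle

\section{Introduction}

Weyl's law determines the eigenvalues $k_1^2\le k_2^2\le\dots$ of a quantum
graph from its total length $L$, up to an error $k_nL-\pi n$ which is
bounded in terms of the topology alone. This paper asks how large the error
can be, and which graphs make it largest.

For the spectral gap, the effect of the topology on lower bounds is well
understood. Nicaise \cite{Nic} proved in 1987 that $k_2L\ge\pi$ under
Neumann conditions, and in 2005 Friedlander \cite{Fri} extended this to
$k_nL\ge\pi n/2$ for $n\ge2$. Kurasov and Naboko \cite{KN} doubled
Nicaise's bound for graphs whose degrees are all even. Their comparison
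with a circle also gives $k_nL\ge\pi(n-1)$ for these graphs. Band and
L\'evy \cite{BL} then showed that $k_2L\ge2\pi$ requires only the absence
of bridges.

Bounds with the correct growth in $n$ were found by Berkolaiko, Kennedy,
Kurasov and Mugnolo \cite{BKKM}. Consider a graph, other than a circle,
with first Betti number $\beta$, a set $D$ of Dirichlet leaves and $\ell$
Neumann leaves. Then for $n\ge2$
\begin{equation}\label{eq:two}
\pi n-R\ \le\ k_nL\ \le\ \pi(n-2+\beta+|D|)+R,
\end{equation}
with $R=\frac\pi2(\ell+\beta)$. For trees with Dirichlet leaves the lower
bound is $k_nL\ge\pi n$, the analogue of P\'olya's inequality \cite{Pol}.
Kurasov and Serio \cite{KS} and Serio \cite{Ser} studied the sharpness of
\eqref{eq:two}. Both bounds are attained by trees with loops attached at
their ends.

In those examples every cycle hangs on a bridge. This leaves two questions
which, as far as we know, have not been answered. Do the remaining cycles
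contribute to $R$ at all? In particular, does P\'olya's inequality hold for
all doubly connected graphs, as the theorem of Band and L\'evy suggests?
We show that it does not, and that each remaining cycle contributes exactly
$2\arcsin\frac13\approx0.68$ in the worst case.

Our approach has a parallel in \cite{BL}. There a graph is assembled by gluing
at a vertex, and the effect of the gluing is read from the dependence of
the spectrum on a $\delta$-type coupling at that vertex. Our
coupling constants are imaginary, so that the gluing can be repeated at
every vertex with a bounded error each time. As in \cite{BL}, the absence
of bridges is what allows the graph to be swept from one end to the other.
The optimizers come from the principle of \cite{BL} that at critical edge
lengths all edges carry the same energy. Imaginary couplings describe
infinite leads, which were used on quantum graphs in \cite{KoS,BBS}. The
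phase which we follow is a version of the matrix Pr\"ufer angle \cite{Atk}.

\subsection{Bridges and pendant blocks}

Let $\mathcal G$ be a finite connected graph with $V$ vertices and $E\ge1$
edges, and let $\beta=E-V+1$. Loops and parallel edges are allowed. A pair
of parallel edges is called a \emph{digon}. A \emph{leaf} is a vertex of
degree one, and we fix a set $D$ of leaves, the Dirichlet leaves. The graph
is \emph{cubic} if all vertices other than leaves have degree three. We
write $\Vo$ for the number of vertices whose degree is odd and at least
three.

The components which remain after deleting all bridges, including single
vertices, are called \emph{blocks}. A block is \emph{pendant} if it meets
exactly one bridge and is not a Dirichlet leaf. Let $p$ be the number of
pendant blocks, and $p_c$ the number of those which contain a cycle. The
other $p-p_c$ are the Neumann leaves. If there is a bridge, then
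\begin{equation}\label{eq:adm}
p+|D|\ge2,\qquad 0\le p_c\le\min(p,\beta).
\end{equation}
We call the graph \emph{doubly connected} if $D\ne\emptyset$ and $p=0$.
Every bridge then has a Dirichlet leaf on each side. Equivalently, merging
$D$ into one vertex gives a bridgeless graph.

\subsection{The counting function}

A choice of positive edge lengths $l_e$, with sum $L$, turns $\mathcal G$
into a metric graph $\G$. We consider $-d^2/dx^2$ with Dirichlet conditions
on $D$ and Neumann (Kirchhoff) conditions at all other vertices \cite{BK}.
Eigenvalues are numbered from one, so $k_1=0$ when $D=\emptyset$. They
depend continuously on the lengths, and vertices of degree two may be
inserted or removed freely. For $k\ge0$ put
\[
N(\G;k)=\#\{n:k_n\le k\},\qquad W(\G;k)=\pi N(\G;k)-kL .
\]
Both functions are continuous from the right. The number $N(\G;k)$ is the
largest dimension of a space of continuous, edgewise $H^1$ functions
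vanishing on $D$, on which the form
\[
Q_k(f)=\int_\G\big(|f'|^2-k^2|f|^2\big)\,dx
\]
is nonpositive. Hence cutting through a vertex does not decrease $N$, and
imposing a Dirichlet condition at one point lowers $N$ by zero or one.

\subsection{Beads}

Throughout the paper
\[
\gamma=\arcsin\tfrac13,\qquad t=\frac\pi4-\frac\gamma2,\qquad
s=\frac{3\pi}4-\frac\gamma2 .
\]
Thus $\cot t=\sqrt2$, $\cot s=-1/\sqrt2$ and $s+t=\pi-\gamma$. Note also
that $10\gamma>\pi$.

\begin{example}[Bead]
A \emph{bead} is a digon with one further edge, called a leg, at each of
its two vertices. The legs end in Dirichlet leaves and have lengths
congruent to $t$ modulo $\pi$. The edges of the digon have lengths
congruent to $s$ and $s+\pi$ modulo $2\pi$. The shortest bead has
$L=3\pi-2\gamma$ and $k_3=1$ (Lemma \ref{lem:bead}). It therefore violates
P\'olya's inequality.
\end{example}

\begin{example}[String of beads]
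Join several beads in a row, by identifying a leaf of each with a leaf of
the next and dropping the Dirichlet condition there. The resulting
\emph{string of beads} is cubic and doubly connected, with $|D|=2$.
\end{example}

\begin{example}[Ring of beads]\label{ex:ring}
Joining the two ends of a string of $\beta-1$ beads in the same way gives a
\emph{ring of beads}. It is bridgeless and has Betti number $\beta$. A ring
of five shortest beads has $k_{15}L\le15\pi-10\gamma<14\pi$. So the bound
$k_nL\ge\pi(n-1)$ does not extend from even degrees to bridgeless graphs.
\end{example}

\section{Main Results}

We group the results by the type of graph. The heading of each subsection
points to the proofs.

\subsection{Doubly connected graphs (sections \ref{sec:sweep},
\ref{sec:pairs})}

\begin{thm}\label{thm:polya}
Let $\G$ be doubly connected.
\begin{enumerate}
\item For every $n\ge1$,
\[
k_nL\ \ge\ \pi n-\gamma\min(\Vo,2\beta).
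\]
\item Suppose that $|D|=2$, that $\beta\ge1$ and that no vertex has degree
two. Then $k_nL=\pi n-2\beta\gamma$ for some $n$ if and only if $\G$ is a
rescaled string of beads.
\end{enumerate}
\end{thm}

The first part contains P\'olya's inequality both for trees and for graphs
whose inner vertices have even degree. Strings of beads have $\Vo=2\beta$,
so neither term in the minimum can be improved.

\subsection{Graphs with a bridge (sections \ref{sec:sweep},
\ref{sec:opt})}

\begin{thm}\label{thm:bridge}\leavevmode
\begin{enumerate}
\item If $\G$ has a bridge, then \eqref{eq:two} holds for all $n\ge1$ with
\[
R=\frac\pi2\,p+2\gamma(\beta-p_c).
\]
\item Fix any $\beta,|D|,p,p_c$ satisfying \eqref{eq:adm}. Among graphs
with these parameters, the lower bound is attained for every
$n\ge3\beta+|D|+p-p_c$, and the upper bound for every sufficiently large
$n$.
\end{enumerate}
\end{thm}

In this notation the constant of \cite{BKKM} is
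$\frac\pi2p+\frac\pi2(\beta-p_c)$. Hence its bounds can be attained by a
graph with a bridge only if $\beta=p_c$.

\subsection{Bridgeless graphs (sections \ref{sec:sweep}, \ref{sec:pairs})}

\begin{thm}\label{thm:closed}
Let $\G$ be bridgeless, so that $D=\emptyset$.
\begin{enumerate}
\item If $\beta\ge2$, then \eqref{eq:two} holds for all $n\ge1$ with
$R=\pi+2\gamma(\beta-2)$.
\item If $\beta\ge350$, then for all $n\ge1$
\[
\pi n-2\gamma(\beta-1)\ \le\ k_nL\ \le\ \pi(n-2+\beta)+2\gamma(\beta-1).
\]
For each such $\beta$, the lower bound is attained for every
$n\ge3(\beta-1)$, and the upper bound for every sufficiently large $n$.
\end{enumerate}
\end{thm}

The threshold $350$ is not optimized. For $3\le\beta<350$ we do not obtain
the exact constant. Rings of beads show that the one in part (1) exceeds it
by at most $\pi-2\gamma$.

\section{The vertex matrix}

Let $k>0$ and assume that no number $\kappa_e=kl_e$ lies in $\pi\mathbb Z$.
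Write $\{\kappa\}\in(0,\pi)$ for the residue of $\kappa$ modulo $\pi$. The
matrix
\[
M_\kappa=\frac1{\sin\kappa}
\begin{pmatrix}\cos\kappa&-1\\-1&\cos\kappa\end{pmatrix}
\]
has eigenvalue $\cot\frac\kappa2$ on $(1,-1)$ and $-\tan\frac\kappa2$ on
$(1,1)$. Adding $\pi$ to $\kappa$ exchanges the two eigenvalues. The
\emph{vertex matrix} $M$ is the real symmetric matrix, indexed by the
vertices outside $D$, of the quadratic form
\[
\sum_{e=uv}(f_u,f_v)\,M_{\kappa_e}(f_u,f_v)^{T},\qquad f|_D=0 .
\]
The following counting formula is standard; compare \cite{Fri91}.

\begin{lem}\label{lem:count}
Let $\nu(M)$ be the number of nonpositive eigenvalues of $M$. Then
\[
W(\G;k)=\pi\nu(M)-\sum_e\{\kappa_e\}.
\]
Moreover, $k^2$ is an eigenvalue of $\G$ if and only if $\det M=0$.
\end{lem}

\begin{proof}
Each $f$ is uniquely a sum $f_0+f_1$, where $f_0$ vanishes at all vertices
and $-f_1''=k^2f_1$ on every edge. Integration by parts gives
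$Q_k(f)=Q_k(f_0)+k\langle Mf,f\rangle$, with $M$ acting on the vertex
values. On functions vanishing at all vertices, $Q_k$ is nondegenerate and
has $\sum_e\lfloor\kappa_e/\pi\rfloor$ negative squares. Both claims
follow.
\end{proof}

The next lemma reduces both sides of \eqref{eq:two} to an upper bound on
$W$.

\begin{lem}\label{lem:reflect}
Fix $\mathcal G$ and $D$. Suppose that $W(\G;k)\le R$ for all edge lengths
and all $k\ge0$.
\begin{enumerate}
\item Inequality \eqref{eq:two} holds for all edge lengths and all $n\ge1$.
\item Suppose that some lengths give $N(\G;1)\ge n$ and $L=\pi n-R$. Then
they attain the lower bound for the index $n$. For every large integer $m$,
other lengths attain the upper bound for the index
$n'=2mE+2-\beta-|D|-n$.
\end{enumerate}
\end{lem}

\begin{proof}
The lower bound follows from $N(\G;k_n)\ge n$.

Suppose that at $k=1$ the matrix $M$ is defined and invertible. Let $\G'$
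have lengths $2\pi m-l_e>0$. This replaces $M$ by $-M$ and $\{\kappa_e\}$
by $\pi-\{\kappa_e\}$, so
\begin{equation}\label{eq:reflect}
W(\G;1)+W(\G';1)=\pi(V-|D|-E)=\pi(1-\beta-|D|).
\end{equation}
By scaling, $W(\G;k)\ge\pi(1-\beta-|D|)-R$ for all $k>0$ outside a discrete
set. If $k_n>0$, let $k\uparrow k_n$ and use $N(\G;k)\le n-1$ to get the
upper bound. If $k_n=0$, the upper bound holds because
$R\ge W(\G;0)=\pi$.

In (2) we have $k_n\le1$, so the lower bound is attained. Also $W\le R$
forces $N(\G;1)=n$. Apply \eqref{eq:reflect} to the lengths
$(1+\varepsilon)l_e$ with small $\varepsilon>0$. It shows that the graph
with lengths $2\pi m-(1+\varepsilon)l_e$ has counting function $n'-1$ at
$k=1$. As $\varepsilon\to0$ we obtain a graph with $k_{n'}\ge1$ and with
total length $2\pi mE-L=\pi(n'-2+\beta+|D|)+R$.
\end{proof}

\section{Gluing graphs with leads}

A complex symmetric matrix $A$ is \emph{dissipative} if $\im A\le0$. For
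$z\ne0$ with $\im z\le0$, put $\psi(z)=-\arg z\in[0,\pi]$. For invertible
dissipative $A$, let $\Psi(A)$ be the sum of $\psi$ over the eigenvalues of
$A$. By Lemma \ref{lem:phase}, $\Psi$ is invariant under real changes of
basis in the quadratic form, and
\begin{equation}\label{eq:schur}
\Psi(A)=\Psi(B)+\Psi(A/B)
\end{equation}
whenever $B$ is an invertible principal submatrix with Schur complement
$A/B$.

\begin{defn}
An \emph{open graph} is a metric graph, possibly disconnected, with a
number $w_v\ge0$ of \emph{leads} at each vertex. Its matrix and its
\emph{phase} are
\[
A=M-i\operatorname{diag}(w_v)_{v\notin D},\qquad
\Phi=\Psi(A)-\sum_e\{\kappa_e\}.
\]
\end{defn}

A lead is thus a $\delta$-type coupling of strength $-ik$. Without leads,
$\Phi=W$ by Lemma \ref{lem:count}.

Each argument below uses finitely many open graphs, in which every vertex
outside $D$ meets an edge. We call $k>0$ \emph{regular} if no $\kappa_e$
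lies in $\pi\mathbb Z$ and all principal minors of their matrices are
nonzero. For $\im k>0$, both eigenvalues of $M_{\kappa_e}$ have negative
imaginary part. Then $\im A$ is negative definite and no principal minor
vanishes. The minors are meromorphic in $k$, so all $k>0$ outside a
discrete set are regular. By right continuity it suffices to bound $W$ from
above at regular $k$, and we assume regularity whenever $\Phi$ appears.

If $v$ carries at least one lead, write the Schur complement of $A$ onto
$v$ as $z_v-i$, and set
\[
\rho_v=\frac{z_v+i}{z_v-i}.
\]
Removing one lead leaves a dissipative matrix, so $\im z_v\le0$ and
$|\rho_v|\le1$. We also allow an isolated Dirichlet vertex with one lead.
It contributes nothing to $A$, and we set $\rho_v=1$.

\begin{lem}\label{lem:glue}\leavevmode
\begin{enumerate}
\item \emph{Extend} a lead at $v$, that is, replace it by an edge $e$ to a
new vertex $v'$ carrying one lead. Then $\Phi$ is unchanged and
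$\rho_{v'}=e^{2i\kappa_e}\rho_v$.
\item If $v$ has one lead, adding a second changes $\Phi$ by
$-\arg(3-\rho_v)$. On the disc $|\rho|\le1$, the function $-\arg(3-\rho)$
takes values in $[-\gamma,\gamma]$, and it equals $\pm\gamma$ only at
$\rho=e^{\pm2it}$.
\item Identifying two vertices and keeping all their leads does not
increase $\Phi$. Neither does imposing a Dirichlet condition at a leaf.
\item Let two vertices in different components have one lead each.
Identifying them and keeping only one lead does not increase $\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $c=\cot\kappa_e$. The diagonal entry at $v'$ is $c-i$, and
$\psi(c-i)=\{\kappa_e\}$. Since $c-(1+c^2)/(c-i)=-i$, eliminating $v'$
returns the old matrix. So $\Phi$ is unchanged by \eqref{eq:schur}. Next,
$z_{v'}=c-(1+c^2)/(z_v+c)$, which gives
\[
z_{v'}\pm i=\frac{(z_v\pm i)(c\pm i)}{z_v+c}.
\]
The formula for $\rho_{v'}$ follows. If $v\in D$, then simply $z_{v'}=c$.

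(2) By \eqref{eq:schur} the change is $\psi(z_v-2i)-\psi(z_v-i)$, and
$(z_v-2i)/(z_v-i)=(3-\rho_v)/2$. The tangents from the origin to the disc
$|z-3|\le1$ make angles $\pm\gamma$ with the real axis. They touch it at
$3-\rho$, where $\rho=(1\pm2\sqrt2\,i)/3=e^{\pm2it}$.

(3) Both operations restrict the quadratic form of $A$ to a hyperplane
defined over $\mathbb R$. After a real change of basis the new matrix is a
principal submatrix of the old one. Apply \eqref{eq:schur} and $\Psi\ge0$.

(4) Label the vertices $1,2$. The change is
$\psi(z_1+z_2-i)-\psi(z_1-i)-\psi(z_2-i)$. We have
\[
\frac{z_1+z_2-i}{(z_1-i)(z_2-i)}=\frac i4\,\omega,\qquad
\omega=3-\rho_1-\rho_2-\rho_1\rho_2 ,
\]
so $\omega\ne0$ and $\operatorname{Re}\omega\ge0$. The change therefore
equals $-\frac\pi2-\arg\omega$ modulo $2\pi$. The two expressions agree at
$z_1=z_2=-i$, and hence everywhere by continuity. Finally,
$|\arg\omega|\le\frac\pi2$.
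\end{proof}

\section{Sweeping a graph}\label{sec:sweep}

Let $\G$ be cubic and doubly connected, and fix $o\in D$. A \emph{sweep} is
an ordering of the vertices which begins with $D\setminus\{o\}$ and ends
with $o$, and in which each vertex outside $D$ has both an earlier and a
later neighbour. Such orderings go back to \cite{LEC}. A vertex of degree
three is a \emph{fork} if one of its edges comes from an earlier vertex,
and a \emph{junction} if two do.

\begin{lem}
A sweep exists.
\end{lem}

\begin{proof}
List $D\setminus\{o\}$. We continue so that the subgraph $H$ induced on the
unlisted vertices stays connected. Suppose $H\ne\{o\}$. Among the vertices
of $H$ with a listed neighbour, choose $v$ farthest from $o$ in $H$. Then
$v\neq o$.

Assume that $H-v$ has a component $C$ not containing $o$. By the choice of
$v$, no vertex of $C$ has a listed neighbour. One edge at $v$ goes to a
listed vertex and another to the component of $o$. So only one edge joins
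$C$ to the rest of $\G$. It is a bridge with no Dirichlet leaf on one side,
a contradiction. Thus $H-v$ is connected, and we list $v$ next.
\end{proof}

\begin{prop}\label{prop:sweep}
If $\G$ is cubic and doubly connected, then $W(\G;k)\le2\beta\gamma$ for
all $k\ge0$.
\end{prop}

\begin{proof}
We build $\G$ along a sweep, keeping one lead for each edge from the part
already built to the rest. Start with the isolated vertices
$D\setminus\{o\}$, each with one lead, so that $\Phi=0$.

At a fork, extend the incoming lead and add a second lead at the new
vertex. At a junction, extend both incoming leads, identify the two new
vertices and remove one lead. At $o$, extend the last lead and impose the
Dirichlet condition. We end with $\G$ and with $\Phi=W(\G;k)$.

By Lemma \ref{lem:glue}, each fork and each junction increases $\Phi$ by at
most $\gamma$. A junction joining two different components does not
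increase it, and neither does the last step. Exactly $|D|-2$ junctions join
different components, and exactly $\beta$ junctions close a cycle. The
number of leads goes from $|D|-1$ to one, so there are $\beta$ forks. The
total increase is at most $2\beta\gamma$.
\end{proof}

To treat higher degrees we use Fleischner's splitting lemma \cite{Fle}.
\emph{If a vertex of a connected bridgeless graph has degree at least four,
then two of its edge ends can be moved to a new vertex of degree two so
that the graph remains connected and bridgeless.} Such a splitting does not
decrease $N$.

\begin{proof}[Proof of Theorem \ref{thm:polya}(1)]
Merge $D$ into one vertex. Apply the splitting lemma to the other vertices
until all of them have degree two or three, and then separate the Dirichlet
leaves again. After removing vertices of degree two, we have a disjoint
union of cubic doubly connected graphs $\G_j$, with Betti numbers $\beta_j$
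and Dirichlet sets $D_j$.

Splitting does not increase the Betti number, so $\sum\beta_j\le\beta$.
There are $\Vo$ vertices of degree three in total, and $\G_j$ contains
$2\beta_j+|D_j|-2\ge2\beta_j$ of them. Proposition \ref{prop:sweep} gives
\begin{equation}\label{eq:dc}
W(\G;k)\le\sum_jW(\G_j;k)\le2\gamma\sum_j\beta_j\le\gamma\min(\Vo,2\beta).
\end{equation}
Now take $k=k_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bridge}(1)]
In each pendant block containing a cycle, let $v$ be the endpoint of its
bridge. Detach from $v$ one end of an edge of the block, creating a Neumann
leaf. This does not decrease $N$. The graph stays connected and its Betti
number becomes $\beta-p_c$. Any new bridge separates such a vertex $v$ from
the corresponding new leaf. Therefore every bridge now has a leaf on each
side, and there are $p$ Neumann leaves.

Fix $k>0$. Prolong the edge at each Neumann leaf $u$ by $\pi/(2k)$, and
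impose a Dirichlet condition at the new end. Extending $f$ by
$f(u)\cos kx$ preserves $Q_k(f)$, so $N$ at $k$ does not decrease. The new
graph is doubly connected and has length $L+p\pi/(2k)$. By \eqref{eq:dc},
\begin{equation}\label{eq:br}
W(\G;k)\le\frac\pi2p+2\gamma(\beta-p_c).
\end{equation}
Lemma \ref{lem:reflect}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}(1)]
Detach one edge end from a vertex $v$ of degree at least three. The new
graph is connected and has Betti number $\beta-1$. All its bridges separate
$v$ from the new leaf. Its pendant blocks are thus this leaf and the block
of $v$. The latter contains a cycle, since $v$ is not a leaf. Apply
\eqref{eq:br} with $p=2$ and $p_c=1$, and then Lemma \ref{lem:reflect}(1).
\end{proof}

\section{Optimizers}\label{sec:opt}

\begin{lem}\label{lem:bead}
Every bead has $1$ as an eigenvalue and satisfies $W(\G;1)=2\gamma$. The
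shortest bead has $N(\G;1)=3$.
\end{lem}

\begin{proof}
At $k=1$ the diagonal entries of $M$ are $\cot t+2\cot s=0$. The
off-diagonal entry is $-1/\sin s-1/\sin(s+\pi)=0$. By Lemma
\ref{lem:count}, $W=2\pi-2s-2t=2\gamma$. The shortest bead has
$L=2t+2s+\pi=3\pi-2\gamma$.
\end{proof}

\begin{rem*}
The lengths of a bead are dictated by the equal energy principle of
\cite{BL}, applied to a double eigenvalue. Give the legs length $t'$ and
the digon lengths $s'$ and $s'+\pi$. Then $M=0$ whenever
$\cot t'=-2\cot s'$. Take the eigenfunctions with vertex values $(1,0)$ and
$(0,1)$, and add their energies $f'^2+f^2$. The sum is $1/\sin^2t'$ on the
legs and $2/\sin^2s'$ on the digon. These agree exactly when
$\cot^2s'=\frac12$.
\end{rem*}

\begin{proof}[Proof of Theorem \ref{thm:bridge}(2)]
We use three kinds of arms. Each has a distinguished end, at which we
impose a Dirichlet condition for the moment. All values below are at $k=1$.
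\begin{enumerate}
\item An interval of length $\pi$ ending in a Dirichlet leaf has $N=1$ and
$W=0$.
\item An interval of length $\pi/2$ ending in a Neumann leaf has $N=1$ and
$W=\pi/2$.
\item An interval of length $\pi/2$ ending in a loop of length $2\pi$ has
$N\ge3$ and $W\ge\pi/2$. Indeed, $(\sin x,\cos x)$ and $(0,\sin x)$ are
eigenfunctions, where the two entries refer to the interval and the loop.
The lowest eigenvalue is simple, so it lies below them.
\end{enumerate}
Take $|D|$, $p-p_c$ and $p_c$ arms of the three kinds, and join their
distinguished ends at one Neumann vertex. Between this vertex and one arm,
insert a string of $\beta-p_c$ shortest beads and an interval of length
$j\pi$, where $j\ge0$. The graph has the required parameters.

Imposing Dirichlet conditions at all the joints shows that
\[
N(\G;1)\ge n:=3\beta+|D|+p-p_c+j,
\]
and adding the lengths gives $L=\pi n-R$. So Lemma \ref{lem:reflect}(2)
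applies. After removing vertices of degree two, the discrete graph does not
depend on $j$. As $j$ runs over $0,\dots,2E-1$ and $m$ over all large
integers, $n'$ takes all large values.
\end{proof}

\section{Consecutive vertices of a sweep}\label{sec:pairs}

Let $\G$ be cubic and doubly connected with $|D|=2$. A sweep then has
$\beta$ forks and $\beta$ junctions. The \emph{deficit} of one of these
vertices is $\gamma$ minus the increase of $\Phi$ at its step in the proof
of Proposition \ref{prop:sweep}. Deficits are nonnegative, and
\begin{equation}\label{eq:deficit}
W(\G;k)\le2\beta\gamma-(\text{sum of all deficits}).
\end{equation}

Consider a digon whose edges have $\kappa_e$ equal to $a$ and $b$. Write
the eigenvalues of $M_a+M_b$ as $m_1=\cot\theta_1\le m_2=\cot\theta_2$,
with $\theta_j\in(0,\pi)$, and put
\begin{equation}\label{eq:g}
g_j=2\theta_j-\{a\}-\{b\},\qquad y=\sin\frac{|\{a\}-\{b\}|}2 .
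\end{equation}
These quantities are estimated in Appendix \ref{app:digon}.

\begin{lem}\label{lem:pair}
Let a fork $u$ be immediately followed in a sweep by one of its neighbours,
$v$. The sum of the deficits of $u$ and $v$ is at least
\begin{enumerate}
\item $1/25$, if $v$ is a fork;
\item $2\gamma$, if $v$ is a junction joined to $u$ by one edge;
\item $2\gamma-\max(g_2,0)$, if $u$ and $v$ are joined by a digon.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z=z_u$ and $\rho=\rho_u$ be the values before the second lead is added
at $u$.

(1) If $|z|^2\ge12$, the increase at $u$ is
$-\arg\big(1-i/(z-i)\big)\le\arcsin(1/\sqrt{12})$. Suppose instead that
$|z|^2<12$. The second lead replaces $z$ by $z-i$, so by Lemma
\ref{lem:glue}(1)
\[
|\rho_v|^2=\frac{|z|^2}{|z-2i|^2}\le\frac{|z|^2}{|z|^2+4}\le\frac34 .
\]
The increase at $v$ is then at most
$\arcsin(|\rho_v|/3)\le\arcsin(1/\sqrt{12})$. In either case one deficit is
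at least $\frac13-\frac1{\sqrt{12}}>\frac1{25}$.

(2) The open graph reached after the two steps can also be built as
follows. Extend the lead entering $u$, and extend the lead entering $v$
along its other incoming edge. This leaves $\Phi$ unchanged, and $u,v$ have
one lead each. Then add the edge $e=uv$, keeping both leads.

Let $B$ be the Schur complement onto $\{u,v\}$ before $e$ is added. Then
$\im B\le-I$. With $\kappa=\{\kappa_e\}$, the total increase is
$\Psi(B+M_{\kappa_e})-\Psi(B)-\kappa$.

For a real unit vector $q$ and real $x$, formula \eqref{eq:schur} in an
orthonormal basis containing $q$ gives
\[
\Psi(B+xqq^T)-\Psi(B)=\psi(\zeta+x)-\psi(\zeta),
\]
where $\zeta$ is the Schur complement of $B$ onto $q$, and $\im\zeta\le-1$.
For $x>0$ this is negative. For $x<0$ it is the angle under which a
horizontal segment of length $|x|$, at depth at least one, is seen from the
origin. That angle is at most $2\arctan(|x|/2)$. Apply this in turn to the
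eigenvalues $\cot\frac\kappa2$ and $-\tan\frac\kappa2$ of $M_{\kappa_e}$.
The total increase is at most
$2\arctan(\frac12\tan\frac\kappa2)-\kappa\le0$.

(3) After both steps, the Schur complement onto $\{u,v\}$ is
$C=M_a+M_b+\operatorname{diag}(z,-i)$. The total increase is
$\Psi(C)-\psi(z-i)-\{a\}-\{b\}$. The diagonal entries of $M_a+M_b$ are
equal, so
\begin{align*}
\det C&=\tfrac12\big[(z+m_1)(m_2-i)+(z+m_2)(m_1-i)\big]\\
&=\tfrac i2(z-i)(m_1-i)(m_2-i)(1-\rho r),\qquad
r=\tfrac12\big(e^{2i\theta_1}+e^{2i\theta_2}\big).
\end{align*}
It follows that
\[
\Psi(C)-\psi(z-i)=\theta_1+\theta_2-\tfrac\pi2-\arg(1-\rho r).
\]
Indeed, for $\im z<0$ both sides are continuous in $z,m_1,m_2$, they agree
modulo $2\pi$, and they agree at $z=-i$, $m_1=m_2=0$. The case of real $z$
follows by continuity, as $C$ is invertible.

Since $|r|=|\cos(\theta_1-\theta_2)|$, we have
$|\arg(1-\rho r)|\le\arcsin|r|=|\frac\pi2-\theta_1+\theta_2|$. The total
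increase is thus at most $\max(g_2,g_1-\pi)$. Finally, $g_1\le\pi$ by Lemma
\ref{lem:digon}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polya}(2)]
For a string of $\beta$ beads, impose Dirichlet conditions at the joints.
Lemma \ref{lem:bead} gives $W(\G;1)\ge2\beta\gamma$. So equality holds for
$n=N(\G;1)$.

Conversely, suppose that $k_nL=\pi n-2\beta\gamma$, and rescale so that
$k_n=1$. By part (1), $\Vo\ge2\beta$. The degrees $d_v\ge3$ of the vertices
outside $D$ satisfy $\sum(d_v-2)=2\beta$, so $\G$ is cubic. Fix a sweep and
let $k\downarrow1$ through regular values. Then $W(\G;k)\to2\beta\gamma$,
and all deficits tend to zero by \eqref{eq:deficit}.

Whenever there is only one lead, the next vertex is $o$ or a fork. In the
second case, the vertex after it is a neighbour of that fork. By Lemma
\ref{lem:pair}(1) it is not a fork, so it receives both leads. Hence $\G$
is a chain of $\beta$ digons linked by bridges.

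By Lemma \ref{lem:pair}(3), each digon has $\liminf g_2\ge2\gamma$. Lemma
\ref{lem:digon}(2),(3) then shows that its lengths are congruent to $s$ and
$s+\pi$ modulo $2\pi$.

By Lemma \ref{lem:glue}(2),(3), the value of $\rho$, computed with one
lead, tends to $e^{2it}$ at each fork and to $e^{-2it}$ at each junction.
By Lemma \ref{lem:glue}(1), the first edge has length congruent to $t$
modulo $\pi$, and each edge between two digons has length congruent to
$2t$. Reversing the sweep gives $t$ for the last edge. So $\G$ is a string
of beads.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}(2)]
We prove that
\begin{equation}\label{eq:closed}
W(\G;k)\le2\gamma(\beta-1).
\end{equation}
The bounds then follow from Lemma \ref{lem:reflect}(1). For their
sharpness, take a ring of $\beta-1$ shortest beads and insert an interval
of length $j\pi$ at one joint. It has $N(\G;1)\ge n:=3(\beta-1)+j$ and
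$L=\pi n-2\gamma(\beta-1)$, so Lemma \ref{lem:reflect}(2) applies as in
section \ref{sec:opt}.

\emph{Reduction to cubic graphs.} Imposing a Dirichlet condition at an
interior point of an edge turns a bridgeless graph $\G$ into a doubly
connected graph $\G_0$, with $|D|=2$ and Betti number $\beta-1$. Thus
\begin{equation}\label{eq:cut}
W(\G;k)\le W(\G_0;k)+\pi\le2\gamma(\beta-1)+\pi .
\end{equation}
Apply the splitting lemma until all degrees are at most three. If the Betti
number drops by five or more, then \eqref{eq:cut} for the split graph
implies \eqref{eq:closed}, since $10\gamma>\pi$. It therefore suffices to
prove \eqref{eq:closed} for cubic bridgeless graphs with $\beta\ge346$.
Suppose that it fails for such a graph, at some $k$ which we may take to be
regular.

\emph{Finding digons.} Choose a sweep of $\G_0$. For each of its
$\beta-1\ge345$ forks $u$, let $u^*$ be the earliest of the later
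neighbours of $u$. This is never the last leaf. The pair $\{u,u^*\}$ meets
at most two other such pairs, one through each of its vertices. So we can
select $115$ disjoint pairs.

Move each selected fork $u$ to the position immediately before $u^*$. A
moved fork passes none of its later neighbours, and no selected $u^*$ is
moved. Every edge therefore keeps its direction, and the new order is again
a sweep.

By \eqref{eq:deficit} and the first inequality in \eqref{eq:cut}, the
deficits of this sweep sum to less than $\pi$. Hence at most $78$ selected
pairs have total deficit $1/25$ or more. By Lemma \ref{lem:pair}, each
remaining pair is joined by a digon with $g_2\ge\gamma$. So $\G$ contains
$37$ disjoint digons with $g_2\ge\gamma$.

\emph{Opening one digon.} Among these $37$ digons, choose one for which $y$
is smallest. Let $u,v$ be its vertices, and let $\theta_1,g_1,y$ refer to
it. Delete its two edges, and attach to each of $u$ and $v$ an edge of
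length $\theta_1/k$ ending in a Dirichlet leaf. Call the result $\G'$. In
the vertex matrix, $M_a+M_b$ has been replaced by
$(\cot\theta_1)I\le M_a+M_b$, so $\nu(M)$ has not decreased. By Lemmas
\ref{lem:count} and \ref{lem:digon}(2),
\[
W(\G;k)\le W(\G';k)+g_1\le W(\G';k)+2\gamma+6y .
\]

The third edge at $u$ lies on a cycle of $\G$. This gives a path from $u$
to $v$ avoiding the digon, so $\G'$ is connected and has Betti number
$\beta-2$. A bridge of $\G'$ which did not separate its two leaves would be
a bridge of $\G$. Thus $\G'$ is doubly connected. It is cubic once the
vertices $u,v$ of degree two are removed.

As above, we can choose a sweep of $\G'$ in which the two vertices of each
of the other $36$ digons are consecutive. Apply \eqref{eq:deficit} and
Lemma \ref{lem:pair}(3) at regular values decreasing to $k$, and note that
$g_2$ is continuous at $k$. By Lemma \ref{lem:digon}(2) and the minimality
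of $y$, each of these digons has $2\gamma-g_2\ge y/6$ at $k$. Therefore
\[
W(\G';k)\le2\gamma(\beta-2)-36\cdot\frac y6 .
\]
The last two displays give \eqref{eq:closed}, a contradiction.
\end{proof}

\section{Summary}

We have determined the optimal error term in Weyl's law for graphs with a
bridge, in terms of $\beta$, $|D|$, $p$ and $p_c$, and for bridgeless
graphs with $\beta\ge350$. The constant $\arcsin\frac13$ is the largest
change of phase which occurs when one lead is replaced by two. A string of
beads realizes it at all of its inner vertices at once.

Three questions remain. First, for bridgeless graphs we expect the optimal
$R$ to be $\max\{\pi,2\gamma(\beta-1)\}$ for every $\beta$. Second, our
lower bounds are shown to be attained when $n$ is at least about $3\beta$.
If $\beta$ is unrestricted, the best constant $c$ in $k_nL\ge c\pi n$ for
doubly connected graphs lies between Friedlander's $\frac12$ and the value
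$1-\frac{2\gamma}{3\pi}\approx0.928$ given by the shortest bead. We have
not determined it. Third, each of our counterexamples to P\'olya's
inequality has a part which is attached by only two edges. Does the
inequality hold whenever merging the Dirichlet leaves gives a
$3$-edge-connected graph?

\appendix

\section{The phase of a dissipative matrix}

\begin{lem}\label{lem:phase}
Let $A$ be dissipative, and let $B$ be an invertible principal submatrix.
Then $B$ and $A/B$ are dissipative. If $A$ is invertible, then
\eqref{eq:schur} holds, and $\Psi(P^TAP)=\Psi(A)$ for every real invertible
matrix $P$.
\end{lem}

\begin{proof}
A symmetric matrix $A$ is dissipative exactly when $\im(x^*Ax)\le0$ for all
complex vectors $x$. In particular, its eigenvalues lie in the closed lower
half-plane. Write $A=\left(\begin{smallmatrix}B&X\\X^T&Y\end{smallmatrix}
\right)$. Then $x^*(A/B)x=\xi^*A\xi$ for $\xi=(-B^{-1}Xx,x)$. This proves
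the first claim, and also its version with negative definite imaginary
parts.

On invertible dissipative matrices, $\Psi$ is continuous and
$e^{-i\Psi(A)}=\det A/|\det A|$. So both identities hold modulo $2\pi$.
They hold exactly at $A=-iI$, and hence on the convex set where $\im A$ is
negative definite. For general $A$, apply this to $A-i\varepsilon I$ and
let $\varepsilon\downarrow0$.
\end{proof}

\section{Estimates for a digon}\label{app:digon}

\begin{lem}\label{lem:digon}
Let $a,b\notin\pi\mathbb Z$, and define $g_1,g_2,y$ by \eqref{eq:g}.
\begin{enumerate}
\item $g_1\le\pi$.
\item If $g_2\ge\gamma$, then $\lfloor a/\pi\rfloor$ and
$\lfloor b/\pi\rfloor$ have opposite parity, and
\[
g_2\le2\gamma-\frac y6,\qquad g_1\le2\gamma+6y .
\]
\item If $g_2\to2\gamma$ along a sequence of pairs $(a,b)$, then
$\{a\}\to s$ and $\{b\}\to s$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $a'=\{a\}/2$, $b'=\{b\}/2$ and $h=a'+b'$, so that $g_j=2\theta_j-2h$.
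We have $m_1\ge-\tan a'-\tan b'$. Hence
$\theta_1-\frac\pi2=\arctan(-m_1)\le h$, which is (1).

Assume $g_2\ge\gamma$. If the parities were equal, then
$m_2=\cot a'+\cot b'$, so that $\theta_2<a'$ and $g_2<0$. The parities are
therefore opposite. The eigenvalues are then $\cot a'-\tan b'$ and
$\cot b'-\tan a'$, that is,
\[
\frac{2\cos h}{\sin h\pm y},
\]
where both denominators are positive. If $h\le\frac\pi2$, then
$m_2\ge\cot h$ and $g_2\le0$. So $h=\frac\pi2+x$ with $0<x<\frac\pi2$ and
$0\le y<\cos x$. This gives $g_2=F(x,y)$ and $g_1=F(x,-y)$, where
\[
F(x,\eta)=2\arctan\frac{2\sin x}{\cos x+\eta}-2x .
\]

The function $F(x,0)=2\arctan(2\tan x)-2x$ extends continuously to
$[0,\frac\pi2]$. Its maximum is $2\gamma$, attained only at $x=t$. For
$|\eta|<\cos x$,
\[
\sin x\ \le\ -\frac{\partial F}{\partial\eta}
=\frac{4\sin x}{(\cos x+\eta)^2+4\sin^2x}\ \le\ \frac1{\sin x}.
\]
Moreover, $\gamma\le g_2\le F(x,0)\le2x$. Thus
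$\sin^2x\ge\sin^2\frac\gamma2=(3-2\sqrt2)/6>\frac1{36}$, and integrating in
$\eta$ gives (2).

If $g_2\to2\gamma$, then $y\to0$ by (2), and $F(x,0)\to2\gamma$ forces
$x\to t$. Hence $\{a\}$ and $\{b\}$ both tend to $\frac\pi2+t=s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Atk} F.~V. Atkinson, \emph{Discrete and Continuous Boundary
Problems}, Academic Press, 1964.

\bibitem{BBS} R.~Band, G.~Berkolaiko and U.~Smilansky, Dynamics of nodal
points and the nodal count on a family of quantum graphs, \emph{Ann. Henri
Poincar\'e} 13 (2012).

\bibitem{BL} R.~Band and G.~L\'evy, Quantum graphs which optimize the
spectral gap, \emph{Ann. Henri Poincar\'e} 18 (2017); arXiv:1608.00520.

\bibitem{BKKM} G.~Berkolaiko, J.~B. Kennedy, P.~Kurasov and D.~Mugnolo,
Edge connectivity and the spectral gap of combinatorial and quantum graphs,
\emph{J. Phys. A} 50 (2017), 365201.

\bibitem{BK} G.~Berkolaiko and P.~Kuchment, \emph{Introduction to Quantum
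Graphs}, Amer. Math. Soc., 2013.

\bibitem{Fle} H.~Fleischner, \emph{Eulerian Graphs and Related Topics,
Part 1, Vol. 1}, Ann. Discrete Math. 45, North-Holland, 1990.

\bibitem{Fri91} L.~Friedlander, Some inequalities between Dirichlet and
Neumann eigenvalues, \emph{Arch. Rational Mech. Anal.} 116 (1991).

\bibitem{Fri} L.~Friedlander, Extremal properties of eigenvalues for a
metric graph, \emph{Ann. Inst. Fourier} 55 (2005).

\bibitem{KoS} T.~Kottos and U.~Smilansky, Quantum graphs: a simple model
for chaotic scattering, \emph{J. Phys. A} 36 (2003).

\bibitem{KN} P.~Kurasov and S.~Naboko, Rayleigh estimates for differential
operators on graphs, \emph{J. Spectr. Theory} 4 (2014).

\bibitem{KS} P.~Kurasov and A.~Serio, On the sharpness of spectral
estimates for graph Laplacians, \emph{Rep. Math. Phys.} 82 (2018).

\bibitem{LEC} A.~Lempel, S.~Even and I.~Cederbaum, An algorithm for
planarity testing of graphs, in \emph{Theory of Graphs (Rome, 1966)},
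Gordon and Breach, 1967.

\bibitem{Nic} S.~Nicaise, Spectre des r\'eseaux topologiques finis,
\emph{Bull. Sci. Math.} 111 (1987).

\bibitem{Pol} G.~P\'olya, On the eigenvalues of vibrating membranes,
\emph{Proc. London Math. Soc.} 11 (1961).

\bibitem{Ser} A.~Serio, On extremal eigenvalues of the graph Laplacian,
\emph{J. Phys. A} 54 (2021).

\end{thebibliography}

\end{document}
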